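\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fj}{\mathfrak j}
\newcommand{\Bc}{B_{\mathrm{com}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\POut}{POut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Formality and torsion for the McCool groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The McCool group $P\Sigma_n$ consists of the automorphisms of a free group of rank $n$ that send each basis element to a conjugate of itself. We prove that $K(P\Sigma_n,1)$ is a formal space for every $n$, which settles a question of Conner and Goetz. We also prove that for $n\ge 4$ the lower central series quotients of $P\Sigma_n$ contain $p$-torsion for every prime $p$, and that the amount of $p$-torsion grows exponentially. Both results are extended to pure symmetric automorphism groups of right-angled Artin groups.
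\end{abstract}

\maketitle

\section{Introduction}

This article has two aims: to show that the McCool groups are formal in the sense of rational homotopy theory, and to show that their lower central series nevertheless contain torsion of every prime order.

A space is \emph{formal} if its algebra $A_{PL}$ of rational polynomial forms is connected to its cohomology algebra by quasi-isomorphisms of commutative differential graded algebras (cdgas). The rational homotopy type of such a space can be recovered from its cohomology. The model example among Eilenberg--Mac Lane spaces is that of the pure braid group. It is formal by work of Arnold and Brieskorn \cite{Brieskorn}, and its cohomology is a Koszul algebra. Moreover, the lower central series quotients of the pure braid group are free abelian \cite{FR}, so they too are determined by rational cohomology.

The McCool group $P\Sigma_n$ is the analogue of the pure braid group for $n$ unknotted, unlinked circles in $3$-space. It is also known as the pure loop braid group or the pure welded braid group. McCool \cite{McCool} gave a presentation, Jensen, McCammond and Meier \cite{JMM} computed the cohomology ring, and Berceanu and Papadima \cite{BP} proved that the group is $1$-formal. By a theorem of Papadima and Suciu \cite{PS}, $1$-formality implies formality when the cohomology algebra is Koszul. Cohen and Pruidze \cite{CP} used this to prove formality for the upper triangular subgroup $P\Sigma_n^+$, and asked whether $H^*(P\Sigma_n,\Q)$ is Koszul. Conner and Goetz \cite{CG} showed by a computer calculation that it is not when $n\ge4$. They left open whether $K(P\Sigma_n,1)$ is formal. Our first theorem answers this question.

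\begin{thm}\label{formalIntro}
For every $n$, the space $K(P\Sigma_n,1)$ is formal.
\end{thm}

Thus for $n\ge4$ this space is formal and aspherical, although by \cite{PY,CG} its $\Q$-completion is not aspherical.

For a group $G$, write $\gamma_kG$ for the lower central series and $\gr_kG=\gamma_kG/\gamma_{k+1}G$. Cohen, Pakianathan, Vershinin and Wu \cite{CPVW} studied the Lie ring $\gr P\Sigma_n$ and determined $\gr P\Sigma_n^+$, which is torsion-free. The group $P\Sigma_2$ is free, and Metaftsis and Papistas \cite{MP} proved that $\gr P\Sigma_3$ is torsion-free. Since $P\Sigma_n$ is residually torsion-free nilpotent and has torsion-free homology, one might expect the same for all $n$, and to our knowledge no torsion had been found. Our main theorem shows that this expectation fails at every prime.

\begin{thm}\label{torsionIntro}
Let $n\ge4$ and let $p$ be any prime. Then $\gr_kP\Sigma_n$ has an element of order $p$ for some $k$ with $7\le k\le 6p$. More precisely, let $r_p(k)$ be the $\F_p$-dimension of $\{z\in\gr_kP\Sigma_n\mid pz=0\}$. Then for every $m\ge 6$,
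$$\sum_{k=m+1}^{pm} r_p(k)\ \ge\ (p^2-1)\,2^{m-6}.$$
\end{thm}

In particular, inverting finitely many primes never removes the torsion. One may compare Anick's finite complex whose loop space homology has torsion of all orders \cite{Anick}. That complex was built for the purpose, whereas here all primes occur in the motion group of four circles.

The torsion comes from an element of degree $6$ in $\gr P\Sigma_3$ that acts trivially on the free Lie algebra. The existence of such an element is due to Darn\'e, Enomoto and Satoh \cite{DES}, who used it to answer the Andreadakis problem for $P\Sigma_n$. We show that it commutes with three of the generators of $\gr P\Sigma_4\otimes\Q$. We then construct finite $p$-group quotients in which the corresponding group commutators survive, and show that this is impossible without $p$-torsion.

Section 2 fixes notation, and Theorem \ref{formalIntro} is proved in Section 3. In Section 4 we obtain the element of degree $6$ by a character count and establish its commutation property. As a by-product we recover the theorem of Conner and Goetz; no machine computation is used in this paper. Theorem \ref{torsionIntro} is proved in Section 5. In Section 6 we turn to the group $\PAut(A_\Gamma)$ of pure symmetric automorphisms of a right-angled Artin group, and its outer quotient $\POut(A_\Gamma)$.

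\begin{thm}\label{raagIntro}
For every finite graph $\Gamma$, the classifying spaces of $\PAut(A_\Gamma)$ and $\POut(A_\Gamma)$ are formal. If the enveloping algebra of $\gr\PAut(A_\Gamma)\otimes\Q$ is not Koszul, then $\gr \PAut(A_\Gamma)$ has $p$-torsion for every prime $p$.
\end{thm}

\section{Definitions of $\g_n$, $Q$ and $\fq$}

Let $F_n$ be free on $x_1,\dots,x_n$. For $i\ne j$, let $\alpha_{ij}$ be the automorphism that sends $x_i$ to $x_jx_ix_j^{-1}$ and fixes the other generators. By \cite{McCool}, the group $P\Sigma_n$ is generated by the $\alpha_{ij}$, with defining relators
$$[\alpha_{ij},\alpha_{ik}\alpha_{jk}],\qquad [\alpha_{ik},\alpha_{jk}],\qquad [\alpha_{ij},\alpha_{kl}].$$
In these relators different letters denote different indices. Let $\g_n$ be the graded Lie algebra over $\Q$ with generators $x_{ij}$ of degree $1$ and the corresponding relators
\begin{equation}\label{lierel}
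[x_{ij},x_{ik}+x_{jk}],\qquad [x_{ik},x_{jk}],\qquad [x_{ij},x_{kl}].
\end{equation}
Killing the generators that involve the index $n+1$ shows that $P\Sigma_n$ is a retract of $P\Sigma_{n+1}$ and that $\g_n$ is a retract of $\g_{n+1}$. The algebra $U(\g_n)$ is the quadratic dual of $H^*(P\Sigma_n,\Q)$, and the $n$ elements $\sum_{i\neq j}x_{ij}$ freely generate a Lie subalgebra $\h_n$ which is an ideal \cite[Lemma 2.2, Proposition 3.2]{CG}.

Put $OP\Sigma_n=P\Sigma_n/\Inn(F_n)$. A \emph{strict fundamental domain} for a simplicial action is a subcomplex that meets every orbit in exactly one point. We need the following two results.

\begin{thm}[\cite{MM}; see {\cite[Section 2]{JMM}}]\label{mmThm}
The group $OP\Sigma_n$ acts on a contractible simplicial complex with free abelian stabilizers and a strict fundamental domain.
\end{thm}

\begin{thm}[\cite{JMM}]\label{jmmThm}
The algebra $H^*(P\Sigma_n,\Q)$ is generated in degree $1$ and has Hilbert series $(1+nt)^{n-1}$.
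\end{thm}

The torsion will be found in the group $Q=OP\Sigma_4$. We write $t_k$ for the image of $\alpha_{k4}$ in $Q$.

\begin{lemma}\label{presentQ}
The group $Q$ is generated by the $\alpha_{ij}$ with $i,j\le 3$ and by $t_1,t_2,t_3$. Its defining relators are those of $P\Sigma_3$ together with
$$t_1t_2t_3,\qquad [t_i,t_j],\qquad [\alpha_{ij},t_k]\qquad(\{i,j,k\}=\{1,2,3\}).$$
It is a retract of $P\Sigma_n$ for every $n\ge4$.
\end{lemma}

\begin{proof}
We obtain $Q$ by adding the relators $\prod_{i\ne j}\alpha_{ij}$ to McCool's presentation. Eliminating $\alpha_{4k}=(\alpha_{ik}\alpha_{jk})^{-1}$ gives the stated presentation. The assignments $\alpha_{ij}\mapsto\alpha_{ij}$, $t_1\mapsto\alpha_{14}$, $t_2\mapsto\alpha_{24}$, $t_3\mapsto(\alpha_{14}\alpha_{24})^{-1}$ respect these relators and split $P\Sigma_4\to Q$.
\end{proof}

Similarly, let $\fq=\g_4/\h_4$, and write $y_k$ for $x_{k4}$ and for its image in $\fq$. Then $\fq$ is presented by the generators and relators of $\g_3$, the generators $y_1,y_2,y_3$, and the relators
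$$y_1+y_2+y_3,\qquad [y_i,y_j],\qquad [x_{ij},y_k]\qquad(\{i,j,k\}=\{1,2,3\}).$$
So in addition to the grading by degree, $\fq$ and $U(\fq)$ have a grading by \emph{weight}, in which the $x_{ij}$ with $i,j\le3$ have weight $1$ and the $y_k$ have weight $0$.

Let $\widehat U(\fq)$ be the completion of $U(\fq)$ with respect to degree. Comparing presentations, we see that there is a homomorphism
$$\theta:Q\to\widehat U(\fq)^\times,\qquad \theta(\alpha_{ij})=\exp(x_{ij}),\quad\theta(t_k)=\exp(y_k).$$
This is the expansion of Berceanu and Papadima \cite{BP}. For $g\in\gamma_kQ$ we have $\theta(g)=1+z(g)+(\text{terms of degree}>k)$, where $z:\gr Q\to\fq$ is the homomorphism of Lie rings that sends the generators to the generators.

\begin{lemma}\label{kernelz}
The kernel of $z:\gr_kQ\to\fq_k$ is the torsion subgroup of $\gr_kQ$.
\end{lemma}

\begin{proof}
The relators of $\fq$ vanish in $\gr Q\otimes\Q$, so there is a surjection $\fq\to\gr Q\otimes\Q$. The map $z\otimes\Q$ is a left inverse to it. Hence both maps are isomorphisms.
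\end{proof}

The same argument identifies $\gr P\Sigma_n\otimes\Q$ with $\g_n$.

\section{$K(P\Sigma_n,1)$ as a formal space}

Arnold and Brieskorn found closed $1$-forms that satisfy the cohomology relations exactly. We do the same on a classifying space assembled from tori. Notbohm and Ray \cite{NR} used a related gluing argument for Davis--Januszkiewicz spaces.

Let $BG$ be the nerve of a group $G$. Let $\Bc G\subset BG$ be the simplicial subset of simplices $[g_1|\cdots|g_k]$ with pairwise commuting entries, introduced in \cite{ACT}. We say that $G$ has \emph{property} (S) if the inclusion $|\Bc G|\to|BG|$ has a right homotopy inverse.

\begin{lemma}\label{sectionLemma}
Suppose $G$ acts on a contractible simplicial complex $\Delta$ with abelian stabilizers and a strict fundamental domain $\Delta_0$. Then every retract of $G$ has property {\rm(S)}.
\end{lemma}

\begin{proof}
Since $\Bc$ is a functor, property (S) passes to retracts, and it suffices to treat $G$. For a closed simplex $\sigma$ of $\Delta_0$, the stabilizer $G_\sigma$ fixes $\sigma$ pointwise. Hence $G_\sigma\subset G_\tau$ when $\tau\subset\sigma$. Let
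$$X=\bigcup_\sigma \sigma\times|BG_\sigma|\ \subset\ \Delta_0\times|BG|.$$
The projection $X\to|BG|$ takes values in $|\Bc G|$, so it is enough to prove that it is a homotopy equivalence.

Let $EG$ be the simplicial set of tuples of elements of $G$. The pullback to $X$ of the universal cover $|EG|\to|BG|$ is
$$\widetilde X=\bigcup_{\sigma,\,g}\sigma\times g|EG_\sigma|.$$
Define $f:\widetilde X\to\Delta$ by $f(y,b)=gy$ on the piece indexed by $(\sigma,g)$. This is well defined: if $y$ is interior to $\tau$, then $b$ determines the coset $gG_\tau$. The map $f$ is equivariant, and for $\sigma\subset\Delta_0$,
$$f^{-1}(\sigma)=\bigcup_{\tau\subset\sigma}\tau\times|EG_\tau|.$$
The standard contraction of $|EG|$ to the vertex $1$ preserves each $|EG_\tau|$, so $f^{-1}(\sigma)$ is contractible. Thus the preimage of every closed simplex of $\Delta$ is a contractible subcomplex. By induction over skeleta, $f$ is a homotopy equivalence. Therefore $\widetilde X$ is contractible and $X\to|BG|$ is a homotopy equivalence.
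\end{proof}

\begin{prop}\label{criterion}
If $G$ has property {\rm(S)} and $H=H^*(G,\Q)$ is generated in degree $1$, then $K(G,1)$ is formal.
\end{prop}

\begin{proof}
For $\chi\in H^1=\operatorname{Hom}(G,\Q)$, define a $1$-form on the simplex $[g_1|\cdots|g_k]$, with barycentric coordinates $s_0,\dots,s_k$, by
$$\omega(\chi)=\sum_{i=1}^k\chi(g_1\cdots g_i)\,ds_i.$$
Because $\chi$ is additive and $\sum_{i=0}^k ds_i=0$, these forms are compatible with faces and degeneracies. They define a closed element of $A_{PL}^1(BG)$ whose integral over the edge $[g]$ is $\chi(g)$. We obtain a cdga map $\omega:\bigwedge H^1\to A_{PL}(BG)$. It is natural in $G$, and on cohomology it induces the cup product map $\bigwedge H^1\to H$.

Let $r$ lie in the kernel of the cup product map. Any $k$-simplex of $\Bc G$ comes from a simplex of $B\Z^k$ under some homomorphism $\varphi:\Z^k\to G$. The cup product map for $\Z^k$ is injective, so $\varphi^*r=0$ in $\bigwedge H^1(\Z^k,\Q)$. By naturality, the form $\omega(r)$ vanishes on the given simplex. Since $H$ is generated in degree $1$, it follows that $\omega$ descends to a cdga map
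$$\bar\omega:(H,0)\to A_{PL}(\Bc G).$$
On cohomology, $\bar\omega$ is restriction along the inclusion $\iota:\Bc G\to BG$.

Choose a Sullivan model $\mathcal M\to(H,0)$. Its composite with $\bar\omega$ lifts through the surjective quasi-isomorphism $A_{PL}(|\Bc G|)\to A_{PL}(\Bc G)$, by the lifting lemma \cite[Section 12]{FHT}. Compose the lift with $s^*$, where $s$ is a right homotopy inverse of $|\iota|$. The resulting map $\mathcal M\to A_{PL}(|BG|)$ is a quasi-isomorphism, because $s^*\iota^*$ is the identity of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formalIntro}]
An element of $OP\Sigma_{n+1}$ has a representative fixing $x_{n+1}$, which is unique up to inner automorphisms by powers of $x_{n+1}$. Killing $x_{n+1}$ therefore defines a homomorphism $OP\Sigma_{n+1}\to P\Sigma_n$. It is split by extending automorphisms so as to fix $x_{n+1}$. By Theorem \ref{mmThm} and Lemma \ref{sectionLemma}, $P\Sigma_n$ has property (S). Now apply Theorem \ref{jmmThm} and Proposition \ref{criterion}.
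\end{proof}

\section{The centralizer of $\h_3$}

In this section $\{i,j,k\}=\{1,2,3\}$ and $X_j=x_{ij}+x_{kj}\in\g_3$. We abbreviate $L=\h_3$ and $T=U(L)=\Q\langle X_1,X_2,X_3\rangle$. The adjoint action of an enveloping algebra is written $r\cdot v$. The relators \eqref{lierel} give
\begin{equation}\label{action}
[x_{ij},X_i]=[X_j,X_i],\qquad [x_{ij},X_j]=[x_{ij},X_k]=0.
\end{equation}
All relators of $\g_3$ lie in the ideal generated by the $X_j$. Hence $\ff=\g_3/L$ is free on the images $a_1,a_2,a_3$ of $x_{21},x_{32},x_{13}$. We give $\g_3$ a $\Z^3$-grading by letting the multidegree of $x_{ij}$ be the $j$-th basis vector. A subscript $222$ denotes the component of multidegree $(2,2,2)$.

A derivation $D$ of $T$ is \emph{tangential} if $D(X_i)=[u_i,X_i]$ for some $u_1,u_2,u_3\in L$. These derivations form a Lie algebra, and by \eqref{action}, $\g_3$ acts on $T$ by tangential derivations.

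Let $T_+$ be the augmentation ideal, and let $\pi_l:T_+\to T_+$ be the projection that keeps the words beginning with $X_l$ and kills the other words. The maps $\pi_1,\pi_2,\pi_3$ are a basis of a free left $T$-module $M$ of operators on $T_+$, since $\sum_l r_l\pi_l$ sends $X_i$ to $r_iX_i$.

\begin{lemma}\label{jacobian}
If $D(X_i)=[u_i,X_i]$ for $i=1,2,3$, then
$$[D,\pi_l]=u_l\pi_l-\sum_{i=1}^3\pi_l(u_i)\,\pi_i.$$
In particular, tangential derivations act on $M$ by commutators.
\end{lemma}

\begin{proof}
Both sides are right $T$-linear, and both send $X_i$ to $\delta_{li}u_iX_i-\pi_l(u_i)X_i$. The last statement follows from $[D,r\pi_l]=D(r)\pi_l+r[D,\pi_l]$.
\end{proof}

\begin{prop}\label{commutes}
If $\lambda\in\g_3$ centralizes $L$, then $\lambda$ commutes with $y_1,y_2,y_3$ in $\g_4$, and hence also in $\fq$.
\end{prop}

\begin{proof}
By Lemma \ref{jacobian}, the action of $x_{ij}$ on $M$ sends $\pi_i,\pi_j,\pi_k$ to $X_j\pi_i,\,-X_j\pi_i,\,0$. In $\g_4$, the relators \eqref{lierel} give
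$$[x_{ij},y_i]=[X_j,y_i],\qquad [x_{ij},y_j]=-[X_j,y_i],\qquad [x_{ij},y_k]=0.$$
Thus the map $M\to\g_4$ given by $r\pi_l\mapsto r\cdot y_l$ is a homomorphism of $\g_3$-modules. The element $\lambda$ acts on $T$ as the zero derivation, so it annihilates $M$. It therefore annihilates each $y_l$.
\end{proof}

To find such a $\lambda$ we use a trace. Up to sign and linear terms it is the divergence of Alekseev and Torossian \cite{AT}; traces were applied to the McCool groups in \cite{ES}. Let $C=T/[T,T]$ be the space of cyclic words, and write $|w|$ for the class of $w\in T$. Define a matrix $J(D)$ over $T$ by $[D,\pi_l]=\sum_iJ(D)_{li}\pi_i$, and put $\dv D=\sum_l|J(D)_{ll}|$. The Jacobi identity gives
$$J([D,D'])=D(J(D'))-D'(J(D))+J(D')J(D)-J(D)J(D'),$$
so that $\dv[D,D']=D(\dv D')-D'(\dv D)$. The divergence of $x_{ij}$ is $|X_j|$, which is killed by every tangential derivation. It follows that $[\g_3,\g_3]$ acts by derivations of divergence zero.

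Let $\mathcal D$ be the space of tangential derivations with $u_1,u_2,u_3\in L_{222}$. Such a derivation determines the $u_i$, because the centralizer of $X_i$ in $L$ is $\Q X_i$. Since $|u_i|=0$, Lemma \ref{jacobian} gives $\dv D=-\sum_i|\pi_i(u_i)|$ on $\mathcal D$. We have obtained a complex
\begin{equation}\label{complex}
(\g_3)_{222}\longrightarrow\mathcal D\xrightarrow{\ \dv\ }C_{222}
\end{equation}
of representations of the symmetric group $S_3$, which acts by permuting indices.

\begin{lemma}\label{multiplicities}
The sign representation occurs in the three terms of \eqref{complex} with multiplicities $6$, $8$ and $3$, respectively.
\end{lemma}

\begin{proof}
A linear map $g$ of the generators has trace $\frac16(p_1^6-p_2^3-p_3^2+p_6)$ on $L_6$, where $p_d=\operatorname{tr}(g^d)$ \cite[Chapter 8]{Reutenauer}. Take $g$ to be a permutation matrix times $\operatorname{diag}(x,y,z)$, and extract the coefficient of $x^2y^2z^2$. The identity, a transposition and a $3$-cycle then have traces
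$$\tfrac16(90-6)=14,\qquad \tfrac16(-12)=-2,\qquad \tfrac16(-9+3)=-1$$
on $L_{222}$. So the sign representation occurs $(14+6-2)/6=3$ times in $L_{222}$.

The group $S_3$ acts on $a_1,a_2,a_3$ by the permutation representation twisted by sign. The twist disappears in even degrees, so $\ff_{222}\cong L_{222}$. The multiplicity in $(\g_3)_{222}$ is therefore $6$. The space $\mathcal D$ is the tensor product of $L_{222}$ with the permutation representation. Its character is $(42,-2,0)$, and the multiplicity is $8$.

Write $X,Y,Z$ for $X_1,X_2,X_3$. The $16$ cyclic words of multidegree $(2,2,2)$ form five orbits, of sizes $2,6,2,3,3$, with representatives
$$XXYYZZ,\quad XXYZYZ,\quad XYZXYZ,\quad XXYZZY,\quad XYXZYZ.$$
Only the last two are fixed by a transposition. So each of the first three orbits contributes one copy of the sign representation, and the others contribute none.
\end{proof}

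\begin{lemma}\label{onto}
The image of $\dv:\mathcal D\to C_{222}$ contains the sign-isotypic component.
\end{lemma}

\begin{proof}
Let $\phi$ be a linear form on $C_{222}$ that transforms by the sign character and vanishes on $|\pi_1(u)|$ for all $u\in L_{222}$. We must show that $\phi=0$. It is determined by its values on the first three representatives above.

For a word $s$ of length $d$ in $Y$ and $Z$, let $s^*$ be $(-1)^d$ times the reversed word. Then $\pi_1(s\cdot X)=Xs^*$, and so for two such words $r$ and $s$,
\begin{equation}\label{firstletter}
\pi_1([r\cdot X,s\cdot X])=Xr^*(s\cdot X)-Xs^*(r\cdot X).
\end{equation}
Taking $r$ empty gives $\phi(X(s\cdot X))=\phi(XXs^*)$. The identity $|v[w,v']|=-|[w,v]v'|$ shows that $|X(s\cdot X)|=|X(s^*\cdot X)|$. Hence $\phi(XXs)=\phi(XXs^*)$. If $s$ is $YYZZ$ or $YZYZ$, then $s^*$ is obtained from $s$ by exchanging $Y$ and $Z$. Therefore
$$\phi(XXYYZZ)=\phi(XXYZYZ)=0.$$

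Now take $r=Y$ and $s=ZYZ$. The right side of \eqref{firstletter} is
$$-XY[Z,[Y,[Z,X]]]+XZYZ[Y,X].$$
The terms in which the two letters $X$ are three places apart are
$$-XYZXZY-XYYXZZ-XYZXYZ.$$
Only the last lies in the orbit of $XYZXYZ$, and $\phi$ vanishes on all other orbits. So $\phi(XYZXYZ)=0$ as well.
\end{proof}

The next statement is the result of Darn\'e, Enomoto and Satoh \cite{DES} in the form we need.

\begin{prop}\label{kappa}
There is a nonzero element $\kappa\in(\g_3)_{222}$ that centralizes $L$.
\end{prop}

\begin{proof}
By Lemmas \ref{multiplicities} and \ref{onto}, the sign representation has multiplicity $6$ in $(\g_3)_{222}$ and multiplicity $8-3=5$ in the kernel of $\dv$. So the first map in \eqref{complex} is not injective.
\end{proof}

This already explains the main theorem of \cite{CG}. By Proposition \ref{commutes}, the elements $\kappa,y_1,y_2,y_3$ span a $4$-dimensional abelian subalgebra of $\g_4$. Hence $U(\g_4)$ has global dimension at least $4$. If it were Koszul, its global dimension would be $3$ by Theorem \ref{jmmThm}.

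To detect torsion we need integral elements. Let $\fj$ be the ideal of $\g_3$ generated by $\kappa$. The centralizer of $L$ is an ideal, so it contains $\fj$. As $L$ has trivial center, the quotient map $\lambda\mapsto\bar\lambda$ embeds $\fj$ in $\ff$. Let $\Lambda\subset\g_3$, $L_\Z\subset L$ and $\ff_\Z\subset\ff$ be the Lie subrings generated by the $x_{ij}$, the $X_j$ and the $a_j$, respectively.

\begin{lemma}\label{lattice}
Let $m\ge6$ and $d=\dim\fj_m$. Then $d\ge2^{m-6}$. Moreover, there are elements $\lambda_1,\dots,\lambda_d\in\fj_m\cap\Lambda$ whose images in $\F_p\langle a_1,a_2,a_3\rangle$ are linearly independent for every prime $p$.
\end{lemma}

\begin{proof}
Every word of $\bar\kappa\in\Q\langle a_1,a_2,a_3\rangle$ contains $a_3$. Let $\kappa'$ be the sum of the terms of $\bar\kappa$ in which the first $a_3$ occurs latest. Let $r\in\Q\langle a_1,a_2\rangle$ be nonzero and homogeneous of degree $m-6$. The terms of $r\cdot\bar\kappa$ in which the first $a_3$ occurs latest add up to $r\kappa'\ne0$. This proves the inequality.

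The intersection of $\ff_\Z$ with the image of $\fj_m$ is a direct summand of $(\ff_\Z)_m$. Let $\bar\lambda_1,\dots,\bar\lambda_d$ be a basis of it, with $\lambda_\nu\in\fj_m$. The free Lie algebra $\ff_\Z\otimes\F_p$ embeds in $\F_p\langle a_1,a_2,a_3\rangle$, so the basis remains independent there.

It remains to show that $\lambda_\nu\in\Lambda$. Choose $\lambda'\in\Lambda_m$ with image $\bar\lambda_\nu$, and put $u=\lambda'-\lambda_\nu\in L$. By \eqref{action}, $[u,X_i]=[\lambda',X_i]\in L_\Z$ for all $i$. Let $c$ be the least positive integer with $cu\in L_\Z$. If a prime $\ell$ divided $c$, then $cu$ would give a nonzero central element of the free Lie algebra $L_\Z\otimes\F_\ell$, which is impossible. So $u\in L_\Z\subset\Lambda$.
\end{proof}

\section{The quotients $\gr_kP\Sigma_n$}

Fix a prime $p$ and an integer $m\ge6$. Let $N$ be the normal closure in $Q$ of the $\alpha_{ij}$ with $i,j\le3$. We compare $\gamma_{m+1}N$ with its rational counterpart, the normal subgroup
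$$K=\{g\in Q\mid \text{every term of }\theta(g)-1\text{ has weight}>m\}.$$
For $g\in N$, every term of $\theta(g)-1$ has positive weight. Hence $\gamma_{m+1}N\subset K$. Put $K_k=K\cap\gamma_kQ$.

\begin{lemma}\label{comparison}
Let $\rho$ be a homomorphism from $Q$ to a group, and suppose that $\rho$ kills $\gamma_{m+1}N$. Then $\rho(K_k)/\rho(K_{k+1})$ is a subquotient of the torsion subgroup of $\gr_kQ$.
\end{lemma}

\begin{proof}
Let $g\in K_k$. Then $z(g)$ is an integer combination of Lie monomials of degree $k$ in the $x_{ij}$ with $i,j\le3$ and the $y_l$. Its components of weight at most $m$ vanish, so we may discard all monomials of weight at most $m$. Let $h\in\gamma_kQ$ be the corresponding product of powers of group commutators. Each of these commutators has at least $m+1$ entries in $N$, so $h\in\gamma_{m+1}N$.

Thus $gh^{-1}\in K_k$, $\rho(gh^{-1})=\rho(g)$ and $z(gh^{-1})=0$. By Lemma \ref{kernelz}, the class of $gh^{-1}$ in $K_k/K_{k+1}\subset\gr_kQ$ has finite order. So the torsion subgroup of $K_k/K_{k+1}$ maps onto $\rho(K_k)/\rho(K_{k+1})$.
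\end{proof}

We next construct a suitable $\rho$. Let $R=R_0\oplus\dots\oplus R_m$ be the quotient of $\F_p\langle a_1,a_2,a_3\rangle$ by the words of length greater than $m$. Define units of $R$ by
$$b_{21}=b_{31}^{-1}=1+a_1,\qquad b_{32}=b_{12}^{-1}=1+a_2,\qquad b_{13}=b_{23}^{-1}=1+a_3.$$
Let $E=\F_p^3/\F_p(1,1,1)$, and let $\epsilon_k\in E$ be the image of the $k$-th basis vector. The differences $e_i-e_j$ of coordinates are well-defined functions on $E$. For $e\in E$, put
$$\mu_e(\alpha_{ij})=\begin{cases}b_{ij}&\text{if }e_i=e_j,\\ 1&\text{if }e_i\ne e_j.\end{cases}$$

\begin{lemma}\label{rep}
Each $\mu_e$ extends to a homomorphism $P\Sigma_3\to R^\times$. The formulas
$$(\alpha_{ij}f)(e)=\mu_e(\alpha_{ij})f(e),\qquad (t_kf)(e)=f(e-\epsilon_k)$$
define an action of $Q$ on the space $W$ of functions $f:E\to R$.
\end{lemma}

\begin{proof}
The images of $\alpha_{ik}$ and $\alpha_{jk}$ under $\mu_e$ are powers of $1+a_k$, so they commute. If $e_i\ne e_j$, then $\mu_e(\alpha_{ij})=1$. If $e_i=e_j$, then $\mu_e(\alpha_{ik})\mu_e(\alpha_{jk})=1$. In both cases the relator $[\alpha_{ij},\alpha_{ik}\alpha_{jk}]$ is killed.

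The three translations commute and have trivial product. Finally, $\mu_e(\alpha_{ij})$ depends only on $e_i-e_j$, so the actions of $\alpha_{ij}$ and $t_k$ commute when $k\ne i,j$. These are all the relators in Lemma \ref{presentQ}.
\end{proof}

We bound the nilpotency class by filtering functions by polynomial degree, a classical device for wreath products (compare \cite{Liebeck}). Let $P_b$ be the space of functions $E\to\F_p$ given by polynomials of degree at most $b$ in the $e_i-e_j$, with $P_b=0$ for $b<0$. For $c\ge0$ put
$$W^c=\bigoplus_{a=0}^m P_{pa-c}\otimes R_a\ \subset\ W.$$
The constant function $1$ lies in $W^0$, and $W^{pm+1}=0$.

\begin{lemma}\label{class}
For $g\in Q$ we have $(g-1)W^c\subset W^{c+1}$. The resulting representation $\rho:Q\to GL(W^0)$ kills both $\gamma_{pm+1}Q$ and $\gamma_{m+1}N$.
\end{lemma}

\begin{proof}
It suffices to check the first statement on generators. The operator $t_k-1$ maps $P_b$ into $P_{b-1}$. The operator $\alpha_{ij}-1$ is left multiplication by
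$$\bigl(1-(e_i-e_j)^{p-1}\bigr)\otimes(b_{ij}-1).$$
It raises polynomial degree by at most $p-1$ and degree in $R$ by at least $1$. So both operators map $W^c$ into $W^{c+1}$.

It follows that $(g-1)W^0\subset W^k$ for $g\in\gamma_kQ$, and so $\gamma_{pm+1}Q$ acts trivially on $W^0$. The group $N$ acts by left multiplication by functions $E\to1+R_+$. The group $1+R_+$ is nilpotent of class at most $m$, so $\gamma_{m+1}N$ acts trivially.
\end{proof}

\begin{prop}\label{survive}
The group $\rho(K_{m+1})$ contains an elementary abelian $p$-group of rank $(p^2-1)\dim\fj_m$.
\end{prop}

\begin{proof}
Let $\lambda$ be one of the elements $\lambda_\nu$ of Lemma \ref{lattice}, and write it as an integer combination of Lie monomials of degree $m$ in the $x_{ij}$. Since $\fj$ is generated in multidegree $(2,2,2)$, we may assume that each of $1,2,3$ occurs as a second index in every monomial. Let $g_\lambda\in\gamma_mP\Sigma_3$ be the corresponding product of powers of group commutators. For $0\neq e\in E$, choose $t_e\in\langle t_1,t_2,t_3\rangle$ acting as translation by $e$, and set
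$$w_{e,\lambda}=t_e\,g_\lambda\, t_e^{-1}g_\lambda^{-1}\in\gamma_{m+1}Q.$$

On $\g_3$, weight equals degree. Hence $\theta(g_\lambda)\equiv1+\lambda$ modulo terms of weight greater than $m$. By Proposition \ref{commutes}, $\lambda$ commutes with $\theta(t_e)$. Therefore $w_{e,\lambda}\in K_{m+1}$.

On the other hand, $\mu_0(g_\lambda)=1+\bar\lambda$, with $\bar\lambda\in R_m$. If $e'\ne0$, then some coordinate $e'_l$ differs from both of the others. In that case $\mu_{e'}$ kills both generators with second index $l$, so $\mu_{e'}(g_\lambda)=1$. Writing $\delta_e$ for the indicator function of $e$, we conclude that $w_{e,\lambda}$ acts as left multiplication by
$$1+(\delta_e-\delta_0)\otimes\bar\lambda.$$
The functions $(\delta_e-\delta_0)\otimes\bar\lambda_\nu$ with $e\neq0$ are linearly independent by Lemma \ref{lattice}, and the product of any two of them is zero. A multiplication operator is determined by its value on $1\in W^0$. So the $\rho(w_{e,\lambda_\nu})$ form a basis of an elementary abelian $p$-group.
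\end{proof}

\begin{proof}[Proof of Theorem \ref{torsionIntro}]
Let $A$ be the subgroup given by Proposition \ref{survive}. By Lemma \ref{class} there is a series
$$\rho(K_{m+1})\supset\rho(K_{m+2})\supset\dots\supset\rho(K_{pm+1})=1.$$
Put $A_k=A\cap\rho(K_k)$. By Lemmas \ref{comparison} and \ref{class}, $A_k/A_{k+1}$ is a subquotient of the finite torsion subgroup of $\gr_kQ$. By Lemma \ref{presentQ}, $\gr_kQ$ is a direct summand of $\gr_kP\Sigma_n$. Hence $A_k/A_{k+1}$ has rank at most $r_p(k)$. Summing over $k$ and using Lemma \ref{lattice}, we get
$$\sum_{k=m+1}^{pm}r_p(k)\ \ge\ (p^2-1)\dim\fj_m\ \ge\ (p^2-1)\,2^{m-6}.$$
The first assertion of the theorem follows from the case $m=6$.
\end{proof}

The theorem has the following consequence for the quadratic algebra studied in \cite{CG}.

\begin{cor}
Let $n\ge4$ and let $p$ be any prime. The algebra defined over $\F_p$ by the presentation of $U(\g_n)$ has a different Hilbert series from $U(\g_n)$. The first difference occurs in degree at most $6p$.
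\end{cor}

\begin{proof}
The Lie ring defined by \eqref{lierel} maps onto $\gr P\Sigma_n$. This map is a rational isomorphism, so its kernel is finite in each degree. The Lie ring therefore has $p$-torsion in some degree at most $6p$. In that degree its reduction modulo $p$ has larger dimension than $\g_n$. Now apply the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

The proof of Theorem \ref{torsionIntro} places the torsion in a range of degrees. It does not identify the individual degrees, and it does not produce elements of order $p^2$.

\begin{ques}
What is the least $k$ for which $\gr_kP\Sigma_4$ has $p$-torsion? Is the $p$-primary torsion of $\gr P\Sigma_4$ of bounded exponent?
\end{ques}

\section{The groups $\PAut(A_\Gamma)$}

Let $A_\Gamma$ be the right-angled Artin group of a finite graph $\Gamma$. The group $\PAut(A_\Gamma)$ consists of the automorphisms sending each vertex to a conjugate of itself, and $\POut(A_\Gamma)=\PAut(A_\Gamma)/\Inn(A_\Gamma)$. We use three known results.
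\begin{enumerate}
\item The group $\POut(A_\Gamma)$ has a family of free abelian subgroups whose poset of cosets is contractible (\cite{AM}; see \cite[Section 2]{Ardaiz}).
\item The cohomology rings of $\POut(A_\Gamma)$ and $\PAut(A_\Gamma)$ are generated in degree $1$ \cite[Theorems A and B]{Ardaiz}.
\item The enveloping algebra of $\gr\PAut(A_\Gamma)\otimes\Q$ fails to be Koszul exactly when there are four pairwise nonadjacent vertices $v_1,\dots,v_4$ in distinct components of $\Gamma\setminus\bigcap_i\operatorname{lk}(v_i)$ \cite[Theorem A]{MPM}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{raagIntro}]
In the order complex of the poset in (1), the subgroups themselves span a strict fundamental domain. So $\POut(A_\Gamma)$ satisfies the hypothesis of Lemma \ref{sectionLemma} for every $\Gamma$. Exactly as in the proof of Theorem \ref{formalIntro}, $\PAut(A_\Gamma)$ is a retract of $\POut(A_\Gamma*\Z)$. Thus $\POut(A_\Gamma)$ and $\PAut(A_\Gamma)$ both have property (S), and formality follows from (2) and Proposition \ref{criterion}.

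Now let $v_1,\dots,v_4$ be as in (3), and let $\Gamma_i$ be the component containing $v_i$. The $v_i$ generate a free subgroup $F_4$. For $\varphi\in P\Sigma_4$ there is a unique $w_i(\varphi)\in F_4$ that conjugates $v_i$ to $\varphi(v_i)$ and has exponent sum zero in $v_i$. Extend $\varphi$ to $A_\Gamma$ by conjugating the vertices of $\Gamma_i$ by $w_i(\varphi)$ and fixing the vertices outside $\Gamma_1\cup\dots\cup\Gamma_4$. This respects the relations, because a vertex outside $\Gamma_i$ that is adjacent to $\Gamma_i$ centralizes $F_4$.

Since $w_i(\varphi\psi)=\varphi(w_i(\psi))\,w_i(\varphi)$, we obtain a homomorphism $P\Sigma_4\to\PAut(A_\Gamma)$. Killing all vertices other than the $v_i$ gives a left inverse. Thus $\gr P\Sigma_4$ is a direct summand of $\gr\PAut(A_\Gamma)$, and Theorem \ref{torsionIntro} applies.
\end{proof}

\end{document}
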